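\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\aro}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\cu}{\mathcal U}
\newcommand{\cw}{\mathcal W}
\newcommand{\TT}{\mathbf T}
\newcommand{\FD}{\mathbf{Fdiv}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\EF}{\mathbf{EF}}

\begin{document}

\title[Armstrong's theorem for fundamental group schemes]{On Armstrong's theorem for fundamental group schemes}
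\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Hai and dos Santos \cite{BHS} proved versions of Armstrong's theorem for the $F$-divided and the essentially finite fundamental group schemes of the quotient of a normal variety by a finite group. We give one short proof of both. It makes no use of normality and also applies to the S-fundamental group scheme.
\end{abstract}
\maketitle

\section{Introduction}

A group element which fixes a point contributes nothing to the fundamental group of the orbit space. In topology, this principle takes the following form.

\begin{thm}[Armstrong \cite{armstrong}]
If a group $G$ acts discontinuously on a locally compact metric space $Y$ which is path connected and simply connected, then $\pi_1(G\backslash Y)\simeq G/I$. Here $I$ is generated by those $g\in G$ which fix some point of $Y$.
\end{thm}

Now let $Y$ be a variety over an algebraically closed field of positive characteristic, and let $G$ be finite. Biswas, Hai and dos Santos found counterparts of Armstrong's result for the $F$-divided fundamental group scheme $\Pi^{\rm FD}$ of \cite{dS07} and for the essentially finite one $\pi^{\rm EF}$ of \cite{nori76}; see \cite[Theorems 6.1 and 9.1]{BHS}. Their two theorems are the cases $\Pi=\Pi^{\rm FD}$ and $\Pi=\pi^{\rm EF}$, with $Y$ normal, of the statement below, which we prove as Theorem \ref{main}. The S-fundamental group scheme $\pi^{\rm S}$ and the CPC condition are recalled in Section \ref{s:bundles}.

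\begin{mainthm}
Let $\Pi$ be one of $\Pi^{\rm FD}$, $\pi^{\rm EF}$, $\pi^{\rm S}$, and let $Y$ be a variety, assumed CPC in the last two cases. Let $f:Y\to X$ be the quotient by a finite group $G$, let $y_0\in Y(k)$ and $x_0=f(y_0)$, and let $I\triangleleft G$ be generated by the elements which fix some point. Then the image of
\[
f_\natural:\Pi(Y,y_0)\aro\Pi(X,x_0)
\]
is a closed normal subgroup scheme, and the quotient by it is $G/I$.
\end{mainthm}

The proof rests on two observations about a subobject $\cw$ of a pull-back $f^*\ce$. First, a subobject is determined by its fibre at any one point. If $g$ fixes $y$, then $\cw$ and $g^*\cw$ have the same fibre at $y$, so they are equal. Second, $\cw$ is the same thing as a morphism from $Y$ to a Grassmann bundle of $\ce$, and a $G$-invariant morphism factors through $X$. Since a closed subgroup scheme is determined by the subspaces it stabilizes, nothing more is needed.

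The paper is arranged as follows. Section \ref{s:tannaka} contains the fact about stabilizers just mentioned. Sections \ref{s:bundles} and \ref{s:etale} recall the objects which appear in the statement, namely the group schemes and the homomorphism to $G/I$. The theorem is proved in Section \ref{s:main}. Section \ref{s:ramified}, which is not needed for the theorem, recovers the results of \cite{BHS} on genuinely ramified morphisms.

For comparison, the argument of \cite{BHS} splits $f$ into a genuinely ramified and an \'etale morphism, and treats each piece separately in each theory. In the $F$-divided theory, the ramified piece uses triviality over complete local rings and a surjectivity theorem for open subsets of normal varieties, which in turn relies on differential operators. In the essentially finite theory it uses an induction on the height and Cartier descent. The \'etale piece uses the exactness criterion of \cite{EHS08}. None of these tools is used here. Among later works, Langer and Zhang \cite{LZ} generalize the theorem on open subsets. Langer \cite{langer25} and Biswas and Parameswaran \cite{BP2} obtain related surjectivity theorems for projective varieties by means of slope stability. For free actions, see also \cite{ABETZ,LW}.

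Several of our ingredients have precedents. The closest to the first observation is the work of Biswas and Parameswaran \cite{BP1}, who exploit the connectedness of $Y\times_XY$ for a genuinely ramified map of curves. Descent of invariant subsheaves of a pull-back is a familiar step in the study of stability; see \cite{BP1,weissmann}. The group $G/I$ enters as in \cite[\S3]{BHS}, and our sum of conjugates in \eqref{sum} plays the role of the direct image in \cite{EHS08,BHS}. What we add is the remark that comparing fibres at fixed points, together with descent, gives the whole theorem.

\subsection*{Notations and standard terminology}
\begin{enumerate}[(1)]
\item The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral $k$-schemes of finite type, points are closed points, and $F$ is the absolute Frobenius.
\item The fibre of a vector bundle $\ce$ at $z$ is $\ce(z)$. A \emph{sub-bundle} is a subsheaf with locally free quotient.
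\item Group schemes are affine over $k$. The image of a homomorphism is the closed subgroup scheme of \cite[15.1]{waterhouse}. It is the whole target exactly when the homomorphism is faithfully flat \cite[14.1]{waterhouse}.
\item Quotients by finite groups are those of \cite[\S7]{mav} and \cite[V.1]{SGA1}; in particular, orbits are assumed to lie in affine open subsets. The quotient $f:Y\to X$ is finite and surjective, its fibres are the orbits, and every invariant morphism from $Y$ to a scheme factors uniquely through $f$. If the action is free, $f$ is an \'etale torsor.
\end{enumerate}

\section{Preliminaries on Tannakian duality}\label{s:tannaka}

Under Tannakian duality \cite[Theorem 2.11]{dm}, the subobjects of an object correspond to the stable subspaces of its fibre. We combine this with the easy part of Chevalley's theorem on stabilizers (cf. \cite[16.1]{waterhouse}).

\begin{lem}\label{chevalley}
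Let $H$ and $K$ be closed subgroup schemes of a group scheme $\Gamma$. Suppose that, in every finite dimensional representation of $\Gamma$, each $H$-stable subspace is $K$-stable. Then $K\subset H$.
\end{lem}

\begin{proof}
Let $\Gamma$ act on $\co(\Gamma)$ by right translations. The ideal $J$ of $H$ is $H$-stable. Any $\varphi\in J$ lies in a finite dimensional subrepresentation $V\subset\co(\Gamma)$ \cite[3.3]{waterhouse}, and $V\cap J$ is $H$-stable, hence $K$-stable. So for a $k$-algebra $A$ and $\kappa\in K(A)$ we have $\kappa\varphi\in J\ot A$, whence $\varphi(\kappa)=(\kappa\varphi)(1)=0$.
\end{proof}

\section{Preliminaries on $F$-divided and essentially finite bundles}\label{s:bundles}

\begin{dfn}
Let $Z$ be a variety.
\begin{enumerate}[(1)]
\item An object of $\FD(Z)$ is a sequence $\ce=\{\ce_n\}_{n\ge0}$ of coherent sheaves with isomorphisms $\sigma_n:F^*\ce_{n+1}\to\ce_n$. Arrows are compatible sequences of morphisms. We put $\ce(z):=\ce_0(z)$.
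\item We call $Z$ \emph{connected by proper chains} (CPC) if any two points lie in a connected finite union of images of proper curves.
\item A vector bundle on $Z$ is \emph{Nori-semistable} if its pull-back along every morphism from a smooth projective curve is semistable of degree zero. For $Z$ CPC, these bundles form the category $\NS(Z)$.
\item An object $\ce$ of $\NS(Z)$ is \emph{finite} if $P(\ce)\simeq P'(\ce)$ for some $P,P'\in\mathbb N[t]$ with $P$ monic and $\deg P'<\deg P$, where sums and products mean $\oplus$ and $\ot$. The subquotients of finite objects in $\NS(Z)$ form the full subcategory $\EF(Z)$.
\end{enumerate}
\end{dfn}

From now on, $\TT$ denotes one of $\FD$, $\NS$, $\EF$. The group scheme attached to $\TT(Z)$ and the functor $\ce\mapsto\ce(z)$ is written $\Pi(Z,z)$; it is $\Pi^{\rm FD}$, $\pi^{\rm S}$ or $\pi^{\rm EF}$ respectively. The statement of the theorem presupposes that these categories are Tannakian, for which see \cite{dS07,TZ,nori76,langer11} and \cite[\S7]{BHS}. We shall use the following part of that construction, and we repeat its proof, which is due to dos Santos \cite{dS07} and Nori \cite{nori76}.

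\begin{lem}\label{rigid}
Let $Z$ be a variety, CPC unless $\TT=\FD$.
\begin{enumerate}[\rm(1)]
\item The kernel, image and cokernel of an arrow of $\TT(Z)$, formed in coherent sheaves (termwise for $\FD$), are locally free and lie in $\TT(Z)$. In particular, subobjects are sub-bundles.
\item If two subobjects $\cw,\cw'$ of $\ce\in\TT(Z)$ have the same fibre at one point, then $\cw=\cw'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\{\ce_n\}\in\FD(Z)$, fix $i$, and let $J_n$ be the $i$-th Fitting ideal of $\ce_n$ in a local ring $(\co_{Z,z},\mathfrak m)$. It is generated by the $p^j$-th powers of the elements of $J_{n+j}$. Hence either $J_n=(1)$ or $J_n\subset\bigcap_j\mathfrak m^{p^j}=0$, so $\ce_n$ is locally free \cite[Proposition 20.8]{eisenbud}. This applies to cokernels, which are $F$-divided because $F^*$ is right exact. Kernels and images are then sub-bundles which commute with $F^*$, so they are $F$-divided too.

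On a smooth projective curve, the kernel, image and cokernel of a map of semistable bundles of degree zero are again such bundles \cite[p.~18, Proposition 8]{seshadri}. So an arrow of $\NS(Z)$ has constant rank along every proper curve, hence on $Z$. As $Z$ is reduced, its kernel, image and cokernel are vector bundles which commute with pull-back, and they are therefore Nori-semistable. Finally, $\EF(Z)$ is closed under subquotients.

(2) The image of $\cw\to\ce/\cw'$ is a sub-bundle with zero fibre at one point, so it is zero. Thus $\cw\subset\cw'$, and the reverse inclusion follows by symmetry.
\end{proof}

\section{The \'etale part of a quotient}\label{s:etale}

In this section and the next, $Y$, $G$, $f:Y\to X$, $y_0$, $x_0$ and $I$ are as in the introduction, and $Q:=G/I$. If $Y$ is CPC, then so is its image $X$.

\begin{lem}\label{curves}
A vector bundle $\cu$ on $X$ is Nori-semistable if $f^*\cu$ is.
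\end{lem}

\begin{proof}
Let $C\to X$ be a morphism from a smooth projective curve, and let $C'$ be the normalization of an irreducible component of $C\times_XY$ dominating $C$. The pull-back of $\cu$ to $C'$ is semistable of degree zero. Pulling back along $C'\to C$ multiplies all degrees by the same positive integer, so the same holds on $C$.
\end{proof}

We now recall the standard homomorphism $\Pi(X,x_0)\to Q$. The group $Q$ acts freely on $M:=I\backslash Y$. Indeed, if $gy=iy$ with $i\in I$, then $i^{-1}g$ fixes $y$, so $g\in I$. Hence $M\to X$ is an \'etale $Q$-torsor.

For $V\in{\rm Rep}_k(Q)$, the trivial object $\one\ot V$ on $M$, with the diagonal action of $Q$, descends to an object $\cl(V)$ on $X$ (termwise for $\FD$). This is the usual associated bundle. The functor $\cl$ is an exact tensor functor, and $f^*\cl(V)=\one\ot V$. Taking the fibre of this identity at a point $y$ gives an isomorphism $\theta_y:V\to\cl(V)(f(y))$, and by construction
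\begin{equation}\label{theta}
\theta_{gy}(v)=\theta_y(g^{-1}v)\qquad(g\in G,\ v\in V).
\end{equation}

In each case $\cl(V)$ lies in $\TT(X)$. For $\FD$ this is clear, and for $\NS$ it follows from Lemma \ref{curves}. For $\EF$, embed $V$ in a direct sum $V'$ of copies of the regular representation. Then $\cl(V')$ is finite, since $V'\ot V'$ is a direct sum of copies of $V'$.

Identifying $\cl(V)(x_0)$ with $V$ by $\theta_{y_0}$, we obtain a homomorphism
\[
q:\Pi(X,x_0)\aro Q
\]
through which $\Pi(X,x_0)$ acts on every $\cl(V)(x_0)$. Since $f^*\cl(V)$ is trivial, so is $q\circ f_\natural$.

\section{The fundamental group schemes of a quotient}\label{s:main}

The theorem of the introduction is contained in the following one.

\begin{thm}\label{main}
The homomorphism $q$ is faithfully flat, and its kernel is the image of $f_\natural$. In other words, the sequence
\[
\Pi(Y,y_0)\stackrel{f_\natural}{\aro}\Pi(X,x_0)\stackrel{q}{\aro}G/I\aro1
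\]
is exact.
\end{thm}

We deduce it from the next proposition. Let $\ce\in\TT(X)$ and let $\cw\subset f^*\ce$ be a subobject. We regard $\cw(y)$ as a subspace of $\ce(f(y))$. For $g\in G$ we have $f\circ g=f$, so $g^*\cw$ is another subobject of $f^*\ce$, and
\begin{equation}\label{fibre}
(g^*\cw)(y)=\cw(gy).
\end{equation}

\begin{prp}\label{key}
Let $\ce\in\TT(X)$ and let $\cw\subset f^*\ce$ be a subobject.
\begin{enumerate}[\rm(1)]
\item We have $g^*\cw=\cw$ for all $g\in I$.
\item If $g^*\cw=\cw$ for all $g\in G$, then $\cw=f^*\cu$ for a subobject $\cu\subset\ce$.
\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the image of $f_\natural$ and $K$ the kernel of $q$. We know that $H\subset K$.

\emph{The inclusion $K\subset H$.} Let $\ce\in\TT(X)$ and let $S\subset\ce(x_0)$ be an $H$-stable subspace. By Lemma \ref{chevalley}, it suffices to show that $S$ is $K$-stable. We have $S=\cw(y_0)$ for a subobject $\cw\subset f^*\ce$. By Proposition \ref{key}(1), $g^*\cw$ depends only on the class $a$ of $g$ in $Q$. We denote it by $a^*\cw$, and its fibre at $y$ by $\cw(ay)$.

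Let $R$ be the regular representation of $Q$, with basis $(e_a)_{a\in Q}$ and action $ge_a=e_{ag^{-1}}$. Consider the subobject
\begin{equation}\label{sum}
\cw':=\bigoplus_{a\in Q}a^*\cw\ot e_a\ \subset\ f^*\ce\ot R=f^*(\ce\ot\cl(R)).
\end{equation}
For $g\in G$, formula \eqref{theta} gives
\[
\cw'(gy_0)=\bigoplus_{a}\cw(agy_0)\ot\theta_{gy_0}(e_a)
=\bigoplus_{a}\cw(agy_0)\ot\theta_{y_0}(e_{ag})=\cw'(y_0).
\]
So $g^*\cw'=\cw'$ by \eqref{fibre} and Lemma \ref{rigid}(2). By Proposition \ref{key}(2), $\cw'$ comes from a subobject of $\ce\ot\cl(R)$. Therefore $\cw'(y_0)\subset\ce(x_0)\ot R$ is stable under $\Pi(X,x_0)$, and in particular under $K$. As $K$ acts trivially on $R$, taking the coefficient of $e_1$ is a $K$-equivariant map $\ce(x_0)\ot R\to\ce(x_0)$. It sends $\cw'(y_0)$ onto $S$, so $S$ is $K$-stable.

\emph{Faithful flatness of $q$.} Let $V\in{\rm Rep}_k(Q)$ and let $S\subset V$ be stable under the image of $q$. By Lemma \ref{chevalley}, it suffices to show that $S$ is $Q$-stable. We have $\theta_{y_0}(S)=\cu(x_0)$ for a subobject $\cu\subset\cl(V)$. The subobjects $f^*\cu$ and $\one\ot S$ of $\one\ot V$ agree at $y_0$, so they are equal by Lemma \ref{rigid}(2). Their fibres at $gy_0$ give
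\[
\theta_{y_0}(S)=\cu(x_0)=\theta_{gy_0}(S)=\theta_{y_0}(g^{-1}S).
\]
Hence $g^{-1}S=S$ for all $g\in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(1) If $g$ fixes $y$, then $g^*\cw$ and $\cw$ have the same fibre at $y$ by \eqref{fibre}, so they are equal by Lemma \ref{rigid}(2). Such elements generate $I$.

(2) Suppose first that $\ce$ is just a vector bundle on $X$ and that $\cw\subset f^*\ce$ is a $G$-invariant sub-bundle of rank $r$. Let ${\rm Gr}\to X$ be the Grassmann bundle of rank $r$ sub-bundles of $\ce$. Then $\cw$ corresponds to an $X$-morphism $s:Y\to{\rm Gr}$, and $g^*\cw$ corresponds to $s\circ g$. So $s$ is invariant, and it factors uniquely through an $X$-morphism $X\to{\rm Gr}$. This says that \emph{$\cw=f^*\cu$ for a unique sub-bundle $\cu\subset\ce$}.

If $\TT=\NS$ or $\EF$, then $\cu$ is Nori-semistable by Lemma \ref{curves}. It is thus a subobject of $\ce$ in $\NS(X)$, and it lies in $\EF(X)$ if $\ce$ does.

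If $\TT=\FD$, we obtain sub-bundles $\cu_n\subset\ce_n$ with $f^*\cu_n=\cw_n$. The sub-bundles $\sigma_n(F^*\cu_{n+1})$ and $\cu_n$ of $\ce_n$ both pull back to $\cw_n$, so they are equal by uniqueness. Hence $\{\cu_n\}$ is the required subobject.
\end{proof}

\begin{rmk}
We never take $G$-invariants of a sheaf along the ramified morphism $f$. This is why it does not matter whether $p$ divides the order of $G$, or whether $f$ is flat. Normality is not used either, whereas the theorem on open subsets on which the original $F$-divided proof depends is false without it \cite[Remark 6.4]{BHS}.
\end{rmk}

\section{Genuinely ramified morphisms}\label{s:ramified}

A finite, surjective, generically \'etale morphism of varieties is \emph{genuinely ramified} if it factors through no connected \'etale covering of its target of degree greater than one. The following consequence of Proposition \ref{key} contains \cite[Theorems 6.2 and 9.2]{BHS}.

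\begin{cor}
Let $h:N\to X$ be a genuinely ramified morphism of normal varieties, both CPC unless $\TT=\FD$. Let $n_0\in N(k)$ and $x_0=h(n_0)$. Then $h_\natural:\Pi(N,n_0)\to\Pi(X,x_0)$ is faithfully flat.
\end{cor}

\begin{proof}
Let $f:Y\to X$ be the normalization of $X$ in a Galois closure of $k(N)/k(X)$. Write $X=G\backslash Y$ and $N=G'\backslash Y$ with $G'\subset G$, and define $I$ as before. The morphism $h$ factors through $IG'\backslash Y$, which is \'etale over $X$ by Section \ref{s:etale}. Hence $G=IG'$.

Let $\ce\in\TT(X)$ and let $S\subset\ce(x_0)$ be stable under the image of $h_\natural$. Then $S$ is the fibre at $n_0$ of a subobject of $h^*\ce$. Its pull-back $\cw\subset f^*\ce$ is invariant under $G'$, and also under $I$ by Proposition \ref{key}(1). So it descends to $X$ by Proposition \ref{key}(2), and $S$ is stable under $\Pi(X,x_0)$. Lemma \ref{chevalley} concludes.

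When $\TT\ne\FD$, we must justify these two uses of Proposition \ref{key}, since $Y$ is not assumed to be CPC. The proof of part (2) only needs $\cw$ to be a Nori-semistable sub-bundle. For part (1), let $g$ fix $y$, and let $\Sigma$ be the set of points joined to $y$ by chains of proper curves. The arrow $\cw\to f^*\ce/g^*\cw$ of Nori-semistable bundles has constant rank along proper curves and vanishes at $y$, so it vanishes on $\Sigma$. It remains to see that $\Sigma$ is dense. A proper curve in $X$ lifts to $Y$ as in Lemma \ref{curves}, and after translating by $G$ the lift passes through any prescribed point above the curve. As $X$ is CPC, it follows that $f(\Sigma)=X(k)$. So the finitely many translates of $\Sigma$ cover $Y(k)$, and $\Sigma$ is dense because $Y$ is irreducible.
\end{proof}

\end{document}
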